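# Schur–Horn Theorems for Principal Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diagonal of a Hermitian matrix is a convex combination of the rearrangements of its eigenvalues. We study the analogous statement for principal minors, which is the Schur–Horn property of Blekherman, Kummer, Sanyal, Shu and Sun. We prove it for all homogeneous multiaffine polynomials in at most four variables, for all polynomials with additive coefficients, and for all matrices with three eigenvalues of which one is simple. The last case extends the Grone–Merris–Bai and Brouwer inequalities to graphs with arbitrary edge and vertex weights, and it gives a valid form of the Duval–Reiner inequality. The Schur–Horn property for arbitrary polynomials and spectra is not settled here.

## 1. Introduction

The *minor lift* of a real multiaffine polynomial $p=\sum_{J\subseteq[n]}c_Jx^J$, where $x^J=\prod_{j\in J}x_j$, is the function
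$$P(X)=\sum_{J\subseteq[n]}c_J\det X_J$$
on $n\times n$ matrices. Here $X_J$ is the principal submatrix indexed by $J$. We say that $p$ has the *Schur–Horn property at* $a\in\mathbb R^n$ if every Hermitian matrix $X$ with eigenvalues $a$ satisfies
$$P(X)\le\max_{\sigma\in\mathfrak S_n}p(a_{\sigma(1)},\dots,a_{\sigma(n)}).\tag{1.1}$$
For linear $p$ this is Schur's majorization theorem. The property was introduced, for real symmetric matrices, by Blekherman, Kummer, Sanyal, Shu and Sun [2]. They verified it for several classes, including elementary symmetric polynomials in a subset of the variables. The problem is to decide whether it always holds.

This problem is tied to the Marcus–de Oliveira conjecture. That conjecture asserts that $\det(A+B)$, for normal matrices with eigenvalues $a$ and $b$, is a convex combination of the products $\prod_i(a_i+b_{\sigma(i)})$. H. Huang [6] recently proved it when one spectrum lies on a line or a circle. His theorem gives (1.1) when $p$ is the real part of a complex multiple of $\prod_i(x_i+b_i)$.

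Merikoski and Virtanen asked whether the convex weights can be chosen to depend only on the eigenvectors. Drury [3] showed that they cannot for $n=4$. According to [6], Petkov has obtained such weights when $A$ has three distinct eigenvalues and $B$ has an eigenvalue of multiplicity at least $n-3$.

We fall short of deciding the general problem, and we settle three cases of it. Call $p$ *additive* if there are real functions $\varphi_{d,s}$ on $[n]$ with
$$c_J=\varphi_{d,1}(j_1)+\dots+\varphi_{d,d}(j_d)\qquad\text{for all nonempty }J=\{j_1<\dots<j_d\}.$$

**Theorem 1.1.** *The inequality (1.1) holds in each of the following cases.*

1. *The polynomial $p$ is arbitrary, and $a$ has at most two distinct entries after one entry is deleted.*
2. *The polynomial $p$ is additive, and $a$ is arbitrary.*
3. *The polynomial $p$ is homogeneous, $n\le4$, and $a$ is arbitrary.*

The first case already has consequences for graphs. Fix edge weights $\omega_{ij}=\omega_{ji}\ge0$ and vertex weights $m_i>0$. Let $\lambda_1\ge\dots\ge\lambda_n=0$ be the eigenvalues of the weighted Laplacian
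$$(\Delta f)(i)=\frac1{m_i}\sum_{j\ne i}\omega_{ij}\bigl(f(i)-f(j)\bigr).$$
We write $\operatorname{top}_k$ for the sum of the $k$ largest entries of a list.

**Theorem 1.2.** *For $1\le k\le n-1$ we have*
$$\lambda_1+\dots+\lambda_k\ \le\ \sum_{l=1}^n\operatorname{top}_k\Bigl(\frac{\omega_{li}}{m_i}:i\ne l\Bigr),\tag{1.2}$$
$$\lambda_1+\dots+\lambda_k\ \le\ \sum_{l<i}\frac{\omega_{li}}{\min(m_l,m_i)}+\operatorname{top}_{\binom{k+1}2}\Bigl(\frac{\omega_{li}}{\max(m_l,m_i)}:l<i\Bigr).\tag{1.3}$$

**Example 1.3.** Consider a simple graph with $e$ edges and degrees $d_l$, and let all weights be one. The right side of (1.2) is then $\sum_l\min(k,d_l)$. This bound was conjectured by Grone and Merris [5] and proved by Bai [1]. The right side of (1.3) is at most $e+\binom{k+1}2$. This bound was conjectured by Brouwer and proved by Kothari and Tudose [8]. Our proof uses neither theorem.

If there are no isolated vertices, we may instead take $m_i=d_i$. Then (1.2) bounds the $k$ largest eigenvalues of the normalized Laplacian by $\sum_l\operatorname{top}_k(\omega_{li}/d_i:i\neq l)$. ∎

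In Section 2 we attach a random permutation to a unitary matrix, using a coupling theorem of Lyons, and we show that it reproduces the principal minors of certain matrices. Section 3 contains the first two parts of Theorem 1.1, and Section 4 contains the third. Section 5 treats Laplacians of graphs and simplicial complexes.

## 2. Setup and Tools

Let $U$ be a unitary $n\times n$ matrix with columns $u_1,\dots,u_n$. For $|I|=|J|$ let $N(I,J)$ be the squared modulus of the minor of $U$ with columns $I$ and rows $J$. By the Cauchy–Binet formula, the matrix $X=U\operatorname{diag}(a)U^*$ satisfies
$$\det X_J=\sum_{|I|=|J|}a^I\,N(I,J).\tag{2.1}$$

An orthogonal projection $K$ of rank $k$ defines a *determinantal measure* on the $k$-subsets $S$ of $[n]$. It is characterized by
$$\Pr(J\subseteq S)=\det K_J\qquad\text{for all }J\subseteq[n].\tag{2.2}$$
If $K$ projects onto the span of $\{u_i:i\in I\}$, then $S$ has probability $N(I,S)$. We refer to [9] for these facts and for the following result, which we state in its coupling form.

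**Proposition 2.1** (Lyons [9, Theorem 6.2]). *Suppose that the range of the projection $K$ is contained in the range of the projection $K'$. Then there are random sets $S\subseteq S'$ whose laws are the determinantal measures of $K$ and $K'$.*

Put $K_k=u_1u_1^*+\dots+u_ku_k^*$. Apply Proposition 2.1 to each pair $K_{k-1},K_k$, and join the resulting couplings into a Markov chain
$$\emptyset=S_0\subset S_1\subset\dots\subset S_n=[n].$$
This defines a random permutation $\sigma$ with $S_k=\{\sigma(1),\dots,\sigma(k)\}$. We call $\sigma$ a *flag coupling* of $U$.

For $a\in\mathbb C^n$ let $\sigma a$ be the vector with entry $a_i$ in position $\sigma(i)$. We say that $a$ is *split at $j$* if it has the form
$$a=(\underbrace{\alpha,\dots,\alpha}_{j-1},\ \beta,\ \underbrace{\gamma,\dots,\gamma}_{n-j}).$$

**Theorem 2.2.** *Let $\sigma$ be a flag coupling of $U$, let $a\in\mathbb C^n$ be split at some index $j$, and put $X=U\operatorname{diag}(a)U^*$. Then*
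$$\det X_J=\mathbb E\,(\sigma a)^J\qquad\text{for all }J\subseteq[n].\tag{2.3}$$

*Proof.* For every $k$, expansion of the determinant and (2.2) give
$$\det\bigl(\gamma\,\mathrm{Id}+(\alpha-\gamma)K_k\bigr)_J=\sum_{I\subseteq J}\gamma^{|J\setminus I|}(\alpha-\gamma)^{|I|}\Pr(I\subseteq S_k)=\mathbb E\prod_{i\in J}\bigl(\gamma+(\alpha-\gamma)\mathbf 1_{i\in S_k}\bigr).$$
For $k=j$ this is (2.3) with $\beta=\alpha$, and for $k=j-1$ it is (2.3) with $\beta=\gamma$.

The left side of (2.3) is affine in $\beta$, because $\beta$ multiplies the rank one matrix $u_ju_j^*$. The right side is affine in $\beta$, because $\beta$ occupies one position of $\sigma a$. If $\alpha\ne\gamma$, these two affine functions agree at two points, so they are equal. The case $\alpha=\gamma$ follows by continuity. ∎

The coefficients of (2.3) have a probabilistic meaning, which we shall need in Section 5.

**Corollary 2.3.** *Put $S=S_k$ and $v=\sigma(k+1)$. For every $J\subseteq[n]$ and every $s\geq 0$,*
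$$\Pr\bigl(v\in J,\ |J\cap S|=s\bigr)=\sum_I N(I,J),$$
*where $I$ runs over the sets with $|I|=|J|$, $k+1\in I$ and $|I\cap[k]|=s$. In particular, $\Pr(v=l)=|u_{k+1}(l)|^2$.*

*Proof.* Take $j=k+1$ and compare the coefficients of $\alpha^s\beta\gamma^{|J|-s-1}$ in (2.1) and (2.3). ∎

## 3. Three Eigenvalues and Additive Polynomials

### 3.1. Restricting the spectrum

*Proof of Theorem 1.1(1).* Order the eigenvalues so that $a$ is split. Theorem 2.2 gives $P(X)=\mathbb E\,p(\sigma a)$, and (1.1) follows. ∎

Thus, for these spectra, the convex hull of the principal minor vectors of the unitary orbit is a polytope, spanned by the diagonal matrices in the orbit. We also obtain a positive answer to the question of Merikoski and Virtanen for these multiplicities, with no restriction on the second matrix.

**Corollary 3.1.** *Let $\sigma$ be a flag coupling of $U$. For every split $a\in\mathbb C^n$ and every $b\in\mathbb C^n$,*
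$$\det\bigl(U\operatorname{diag}(a)U^*+\operatorname{diag}(b)\bigr)=\mathbb E\prod_{i=1}^n(a_i+b_{\sigma(i)}).$$

*Proof.* Insert (2.3) into $\det(X+\operatorname{diag}(b))=\sum_Jb^{[n]\setminus J}\det X_J$. ∎

By Drury's example, no such statement holds for all spectra with four distinct values.

### 3.2. Restricting the polynomial

We now exchange the roles of the two matrices in Corollary 3.1. The following result implies Theorem 1.1(2).

**Theorem 3.2.** *Let $\tau$ be a flag coupling of $U^*$. For every additive polynomial $p$ and every $a\in\mathbb C^n$,*
$$P\bigl(U\operatorname{diag}(a)U^*\bigr)=\mathbb E\,p(a_{\tau(1)},\dots,a_{\tau(n)}).\tag{3.1}$$

*Proof.* The multiaffine polynomials satisfying (3.1) form a vector space $\mathcal V$, which contains the constants. Let $b$ be a real vector split at $j$. The minor lift of $\prod_i(b_i+x_i)$ is $\det(\operatorname{diag}(b)+X)$. At $X=U\operatorname{diag}(a)U^*$ this equals
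$$\det\bigl(U^*\operatorname{diag}(b)U+\operatorname{diag}(a)\bigr)=\mathbb E\prod_i(b_i+a_{\tau(i)})$$
by Corollary 3.1. Hence $\mathcal V$ contains
$$\prod_{i<j}(\alpha+x_i)\cdot(\beta+x_j)\cdot\prod_{i>j}(\gamma+x_i)$$
for all real $\alpha,\beta,\gamma$. Taking coefficients, we see that it contains
$$e_{s-1}(x_1,\dots,x_{j-1})\;x_j\;e_{d-s}(x_{j+1},\dots,x_n),$$
where $e_r$ is the elementary symmetric polynomial. This is the sum of $x^J$ over the $d$-sets $J$ whose $s$-th smallest element is $j$. Together with the constants, these sums span the additive polynomials. ∎

**Example 3.3.** Every linear form is additive. So is every multiaffine form of degree $n-1$. Indeed, the sorted sets $[n]\setminus\{s\}$ and $[n]\setminus\{s+1\}$ differ only in position $s$, so the successive differences of the coefficients can be prescribed independently.

The edge polynomial of a threshold graph has the form $\sum_{j\in D}x_j(x_1+\dots+x_{j-1})$ for some $D\subseteq[n]$, and it is additive as well. ∎

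## 4. Four Variables

We prove Theorem 1.1(3). Degrees $0$ and $n$ are trivial, and degrees $1$ and $n-1$ are covered by Example 3.3. It remains to treat a quadratic form $p=\sum_{|J|=2}c_Jx^J$ in four variables.

A set of four elements has three splittings into two pairs. Choose one pair $I_i$ from each splitting so that $a^{I_i}\ge a^{I_i^c}$. Likewise choose one pair $J_j$ from each splitting so that $c_{J_j}\le c_{J_j^c}$. For $i,j\in\{1,2,3\}$ put
$$N_{ij}=N(I_i,J_j),\qquad w_{ij}=N(I_i,J_j)+N(I_i,J_j^c),$$
$$y_{ij}=a^{I_i}c_{J_j^c}+a^{I_i^c}c_{J_j},\qquad z_{ij}=(a^{I_i}-a^{I_i^c})(c_{J_j^c}-c_{J_j})\ge0 .$$
Complementary minors of a unitary matrix have equal modulus. Hence $w$ is doubly stochastic, and (2.1) becomes
$$P(X)=\sum_{i,j}y_{ij}w_{ij}-\sum_{i,j}z_{ij}N_{ij}.\tag{4.1}$$

Three pairs taken from the three splittings form a star or a triangle. Complementing one pair changes the type. A permutation $\sigma\in\mathfrak S_4$ induces a permutation $\rho\in\mathfrak S_3$ of the splittings, and it is determined by $\rho$ and the set $T=\{i:\sigma(I_i)=J_{\rho(i)}\}$. The size of $T$ is odd if the triples $(I_i)$ and $(J_j)$ have the same type, and even otherwise. By counting, all $24$ pairs $(\rho,T)$ of the correct parity occur. Moreover,
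$$p(\sigma a)=\sum_iy_{i\rho(i)}-\sum_{i\in T}z_{i\rho(i)}.\tag{4.2}$$

If the types differ, then $T=\emptyset$ is allowed. In that case (1.1) follows from (4.1) and Birkhoff's theorem. Suppose from now on that the types agree.

**Lemma 4.1.** *We have $\sum_{i,j}N_{ij}\ge1$, and for all $i,j$,*
$$w_{ij}\le N_{ij}+\sum_{i'\ne i,\ j'\ne j}N_{i'j'}.\tag{4.3}$$

*Proof.* Complementing all six pairs changes neither $N_{ij}$ nor $w_{ij}$. We may therefore assume that both triples are stars. Relabel the rows and columns of $U$ by $0,1,2,3$ so that $I_i=\{0,i\}$ and $J_j=\{0,j\}$, and put $D_{ij}=N(\{i\},\{j\})$. Then (2.2), applied to $U$ and to its transpose, gives
$$\sum_jN_{ij}=D_{00}+D_{i0},\qquad\sum_iN_{ij}=D_{00}+D_{0j},\qquad\sum_{i,j}N_{ij}=1+2D_{00}.$$
The last identity proves the first assertion. By inclusion–exclusion,
$$N(I_i,J_j^c)=1-D_{00}-D_{i0}-D_{0j}-D_{ij}+N_{ij}.$$
The right side of (4.3) therefore equals $1-D_{i0}-D_{0j}+2N_{ij}=w_{ij}+D_{00}+D_{ij}$. ∎

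Write $w$ as a convex combination of permutation matrices with weights $q_\rho$. The three even and the three odd permutation matrices have the same sum. Hence we may arrange that one transposition has weight zero.

**Lemma 4.2.** *With this choice, $\sum_\rho q_\rho\min_iz_{i\rho(i)}\le\sum_{i,j}z_{ij}N_{ij}$.*

*Proof.* The matrix $z$ is nonnegative of rank at most one. We may assume that the splittings were numbered so that its rows and columns are weakly decreasing. Each level set $Y=\{(i,j):z_{ij}>t\}$ is then a Young diagram. By integration over $t\ge0$, it suffices to show
$$\sum_{\rho\subseteq Y}q_\rho\le\sum_{(i,j)\in Y}N_{ij},\tag{4.4}$$
where we identify $\rho$ with its graph. Only five diagrams contain a permutation.

- For $Y=(3,3,3)$, this is the first assertion of Lemma 4.1.
- For $Y=(3,3,2)$, the left side is $1-w_{33}$. The same assertion applies, because $N_{33}\le w_{33}$.
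- For $Y=(3,3,1)$ and $Y=(3,2,2)$, the left side is $w_{31}$ and $w_{13}$ respectively, and (4.3) applies.

For $Y=(3,2,1)$, the left side is $q_{(13)}$. If this is zero, there is nothing to prove. If $q_{(12)}=0$, then (4.3) and $N_{33}\le w_{33}$ give
$$q_{(13)}=w_{22}-w_{33}\le N_{22}+N_{11}+N_{13}+N_{31}.$$
If $q_{(23)}=0$, then (4.3) and $N_{23}\le w_{23}$ give
$$q_{(13)}=w_{31}-w_{23}\le N_{31}+N_{12}+N_{13}+N_{22}.$$
In both cases all cells on the right lie in $Y$. ∎

By (4.1) and Lemma 4.2,
$$P(X)\le\sum_\rho q_\rho\Bigl(\sum_iy_{i\rho(i)}-\min_iz_{i\rho(i)}\Bigr).$$
Each expression in parentheses is a value (4.2) with $|T|=1$. This completes the proof of Theorem 1.1.

## 5. Laplacians

### 5.1. Weighted graphs

We first give an exact formula for the sum of the $k$ largest eigenvalues.

**Proposition 5.1.** *For $1\le k\le n-1$ there are numbers $p_{li}\in[0,1]$ with $p_{ll}=0$ such that*
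$$\lambda_1+\dots+\lambda_k=\sum_{l\ne i}p_{li}\frac{\omega_{li}}{m_i},\qquad\sum_ip_{li}=k\ \text{ for all }l,\qquad\sum_{l<i}p_{li}p_{il}\le\binom{k+1}2.$$

*Proof.* Put $M=\sum_im_i$, and let $h$ be the unit vector with entries $h_i=\sqrt{m_i/M}$. The operator $\Delta$ is similar to the real symmetric matrix $L$ given by
$$u^TLu=\sum_{l<i}\frac{M\omega_{li}}{m_lm_i}\bigl(h_lu(i)-h_iu(l)\bigr)^2.\tag{5.1}$$
Since $Lh=0$, there is an orthonormal basis in which $u_1,\dots,u_k$ are eigenvectors for $\lambda_1,\dots,\lambda_k$ and $u_{k+1}=h$. Take $S$ and $v$ as in Corollary 2.3, and define
$$p_{li}=\Pr(i\in S\mid v=l).$$
Then $p_{ll}=0$, and every row sums to $k$. Corollary 2.3 with $J=\{l,i\}$ and $s=1$ gives
$$\sum_{r=1}^k\bigl(h_lu_r(i)-h_iu_r(l)\bigr)^2=h_l^2\,p_{li}+h_i^2\,p_{il}.\tag{5.2}$$
Substitution into (5.1) proves the formula for the eigenvalue sum.

For the last assertion, put $K=K_k$, $R_{li}=h_lp_{li}/h_i$ and $g_i=K_{ii}/h_i$. Dividing (5.2) by $h_lh_i$ gives the off-diagonal entries of the identity
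$$R+R^T=hg^T+gh^T-2K.$$
Both sides have zero diagonal. Hence $Z=R-hg^T+K$ is skew-symmetric.

We have $R^Th=g$, because $\sum_lh_l^2p_{li}=\Pr(i\in S)=K_{ii}$. Together with $Kh=0$, this gives $Zh=0$. Also $g^Th=k$ and $\operatorname{Tr}(KZ)=0$. Therefore
$$2\sum_{l<i}p_{li}p_{il}=\operatorname{Tr}(R^2)=\operatorname{Tr}\bigl((hg^T-K+Z)^2\bigr)=k^2+k+\operatorname{Tr}(Z^2)\le k^2+k.\qquad∎$$

The idea of reducing Brouwer's inequality to a quadratic estimate for a rank $k$ projection comes from [8].

*Proof of Theorem 1.2.* Each row of $(p_{li})$ has entries in $[0,1]$ and sum $k$. This gives (1.2).

For (1.3), consider a pair with $m_l\ge m_i$. Its contribution to the eigenvalue sum is
$$p_{li}\frac{\omega_{li}}{m_i}+p_{il}\frac{\omega_{li}}{m_l}\ \le\ \frac{\omega_{li}}{m_i}+(p_{li}+p_{il}-1)\frac{\omega_{li}}{m_l}\ \le\ \frac{\omega_{li}}{m_i}+p_{li}p_{il}\frac{\omega_{li}}{m_l}.$$
The products $p_{li}p_{il}$ lie in $[0,1]$ and have sum at most $\binom{k+1}2$. Summing over all pairs gives (1.3). ∎

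**Example 5.2.** Let $\omega_{li}=m_lm_i$ for all $l\ne i$. Every nonzero eigenvalue of $\Delta$ equals $M$, and the right side of (1.2) is $kM$. Thus equality in (1.2) is attained for every $k$ and every choice of vertex weights. ∎

### 5.2. Simplicial complexes

Let $\mathcal K$ be a family of $(r+1)$-subsets of $[n]$, and let $d_l$ be the number of its members that contain $l$. Write $\mathbf 1$ for the all-ones vector. The Laplacian of $\mathcal K$ is the symmetric operator on $\wedge^r\mathbb R^n$ with
$$\langle L_{\mathcal K}\,\xi,\xi\rangle=\sum_{J\in\mathcal K}(\mathbf 1\wedge\xi)_J^2 .$$
The conjecture of Duval and Reiner [4] is equivalent to the inequality
$$\operatorname{Tr}(\Pi_VL_{\mathcal K})\le\sum_{l=1}^n\min(\dim V,d_l)\tag{5.3}$$
for all subspaces $V\subseteq\wedge^r\mathbb R^n$, where $\Pi_V$ is the orthogonal projection onto $V$. J. Huang [7] has found counterexamples. The inequality does hold for the following subspaces.

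**Theorem 5.3.** *Let $\mathbf 1^\perp=E\oplus F$ be an orthogonal decomposition and let $\Sigma\subseteq\{0,\dots,r\}$. Then (5.3) holds for every $\mathcal K$ and for*
$$V=\bigoplus_{s\in\Sigma}(\wedge^sE)\wedge(\wedge^{r-s}F).$$

*Proof.* Put $k=\dim E$. Choose an orthonormal basis in which $u_1,\dots,u_k$ span $E$ and $u_{k+1}=\mathbf 1/\sqrt n$. By Corollary 2.3, the vertex $v$ is uniformly distributed, and
$$\operatorname{Tr}(\Pi_VL_{\mathcal K})=n\cdot\mathbb E\,\#\{J\in\mathcal K:v\in J,\ |J\cap S|\in\Sigma\}.$$
The count on the right is at most $d_v$. It is also at most $\sum_{s\in\Sigma}\binom ks\binom{n-1-k}{r-s}=\dim V$. ∎

The proof of Theorem 2.2 uses that the middle eigenvalue is simple. Without this hypothesis, the two sides of (2.3) have higher degree in $\beta$, and two values no longer determine them. The following problem is therefore left open.

**Question 1.** Does every multiaffine polynomial have the Schur–Horn property at every vector with three distinct entries?
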